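# Ergodicity of families of $p$-adic maps is decided at a polylogarithmic level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anashin proved that a 1-Lipschitz map of $\mathbb Z_p^n$ is ergodic if and only if it is transitive modulo $p^k$ for every $k$. We show that for analytic maps, and more generally for uniformly differentiable ones, a single $k$ suffices. This holds for arbitrary families of maps, in every dimension, on every compact open set. For power series with integral coefficients one can take $k=O(\log^3(2n))$, independently of $p$, the degrees and the number of maps. The dependence on $n$ is necessary: for fixed $p$, the level must grow at least like $\sqrt{\log n}$. Level $2$ suffices if $p>2n+1$. For commuting maps, level $3$ suffices in all dimensions, or level $4$ if $p=2$.

## 1. Introduction

Put $L=\mathbb Z_p^n$. Let $U\subset L$ be a nonempty compact open set with normalized Haar measure $\mu$, and let $U_k$ be its image modulo $p^k$. A *family* is any set $\mathcal F$ of 1-Lipschitz maps $U\to U$.

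The family is *ergodic* if its members preserve $\mu$ and every measurable $A$ with $f^{-1}A=A$ for all $f\in\mathcal F$ has measure $0$ or $1$. It is *transitive modulo $p^k$* if its members permute $U_k$ and generate a transitive group there.

### Known results

Anashin's theorem [2, Theorem 1.2 and Proposition 4.1] says that a single map of $L$ is ergodic if and only if it is transitive modulo $p^k$ for all $k$. Without a smoothness assumption, finitely many levels do not suffice: consider the map of $\mathbb Z_p$ that adds $1$ to the first $k$ digits and discards the carry.

For **one smooth map in one variable**, finite criteria are known.

- A polynomial over $\mathbb Z_p$, or a function of Anashin's class $\mathcal B$, is ergodic if and only if it is transitive modulo $p^2$ for $p\ge5$, or modulo $p^3$ for $p\le3$. This is due to Larin [11] and Anashin [1]; see also [7].
- For a map that is uniformly differentiable modulo $p^2$ from level $N$ on, level $N+1$ suffices, or $N+2$ if $p=2$ [1, 3].
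- Spheres are treated in [2, Theorems 1.3 and 5.7]. Later criteria, again for one map in one variable, are due to Khrennikov–Yurova [10] and Jeong [9].

For $n\ge2$, no single uniformly differentiable 1-Lipschitz map is ergodic [3]. Mallahi Karai and Weiß [12] showed that orbit closures of a polynomial map have box dimension at most one. In several variables one must therefore consider families.

For families, Jang [8] and Terskii [14] give a sufficient condition. Suppose that $n$ analytic maps are congruent to the identity modulo $p$ (modulo $4$ if $p=2$), and that their displacements at $x$ form a basis of $p^kL$. Then they act minimally on $x+p^kL$. I know of no earlier result that decides ergodicity of an arbitrary analytic family at a level depending only on $n$ and $p$.

### New results

Call $\mathcal F$ *$(s,N)$-differentiable* if $U$ is a union of cosets of $p^NL$ and, for each $f\in\mathcal F$ and $x\in U$, there is $D\in M_n(\mathbb Z_p)$ with
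$$f(x+h)\equiv f(x)+Dh\pmod{p^{j+s}}\qquad(j\ge N,\ h\in p^jL).$$
This is Anashin's uniform differentiability modulo $p^s$. By compactness, a finite family of locally analytic 1-Lipschitz maps has this property for every $s$, with $N$ depending on $s$.

Call $\mathcal F$ *integral analytic* if $U$ is a union of cosets of $pL$ and, for each $f\in\mathcal F$ and $a\in U$, the map $z\mapsto f(a+z)$ on $pL$ is given by power series over $\mathbb Z_p$. Examples are polynomials over $\mathbb Z_p$, their quotients by such polynomials with unit values, and $\mathcal B$-functions [2, Theorem 5.5]. Such a family is $(s,s)$-differentiable for every $s\ge1$. Both properties are preserved under composition.

We define two numbers.

- $\alpha=\alpha(n,p)$ is the least $k\ge1$ such that every subgroup of the affine group $\mathrm{AGL}_n(\mathbb Z/p^{k+1})$ that is transitive modulo $p^k$ is transitive.
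- $\kappa=\kappa(n,p)$ is the least $k$ such that every integral analytic family in dimension $n$ that is transitive modulo $p^k$ is ergodic.

**Theorem A.**

1. The number $\alpha$ exists, and
$$\alpha\le 32\,(\lceil2\log_pn\rceil+2)\,(\lceil\log_2n\rceil+1)\,(1+20\ln n).$$
2. An $(\alpha+1,N)$-differentiable family is ergodic if and only if it is transitive modulo $p^{N+\alpha}$. For no $n,p,N$ can the exponent $N+\alpha$ be lowered.
3. We have $\alpha+1\le\kappa\le2\alpha+1$.

**Theorem B.** If $n\ge p^{(p-1)k(k+3)/2}$, there is a finite family on $\mathbb Z_p^n$ that is transitive modulo $p^k$ but not ergodic. Its members have the form $x\mapsto\sigma x+v$, where $\sigma$ permutes the coordinates and $v\in\mathbb Z^n$. In particular, $\alpha(n,p)>k$.

Thus, for $n\ge2$,
$$c_p(\log n)^{1/2}\le\kappa(n,p)\le C(\log n)^3,$$
where $c_p>0$ and $C$ is an absolute constant.

**Theorem C.**

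1. $\alpha=1$ if and only if $p>n+1$.
2. $\kappa=2$ if $p>2n+1$, and $\kappa\ge3$ if $p\le n+2$.
3. A commuting integral analytic family is ergodic if and only if it is transitive modulo $p^3$ for odd $p$, or modulo $2^4$ for $p=2$. These exponents are optimal whenever $p\le n+2$.

For $n=1$, the condition $p>2n+1$ is the classical condition $p\ge5$.

**Corollary D.** Let $\mathcal F$ be a finite set of maps that are analytic near $y\in L$, fix $y$, and have Jacobians $D_f\in\mathrm{GL}_n(\mathbb Z_p)$ at $y$. For all large $r$, the following are equivalent:

- $\mathcal F$ is ergodic on the sphere $\|x-y\|=p^{-r}$;
- the $D_f$ generate a group that is transitive on the vectors of $(\mathbb Z/p^{\alpha+1})^n$ not divisible by $p$.

If the Taylor series at $y$ have integral coefficients and represent the maps on $y+pL$, then $r\ge\alpha+1$ suffices.

For $p>n+1$ the modulus is $p^2$. For one map in one variable and odd $p$, this is the primitive root criterion of [2, Theorem 1.3].

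The exact order of growth of $\kappa$, and its value for $n+3\le p\le2n+1$, are not determined here.

## 2. Reduction to finite affine groups

The first lemma is Anashin's theorem for families.

**Lemma 1.** A family is ergodic if and only if it is transitive modulo $p^k$ for all $k$.

*Proof.* Transitivity at one level implies it at all lower levels. So consider only $k$ for which $U$ is a union of balls of radius $p^{-k}$. The preimage of such a ball under $f\in\mathcal F$ is a union of such balls. Hence $f$ preserves $\mu$ exactly when it permutes every $U_k$.

The union of the balls in an orbit on $U_k$ is invariant, so ergodicity implies transitivity. Conversely, assume transitivity at all levels, and let $A$ be invariant. Then $\mu(A\cap B)$ is the same for all balls $B\subset U$ of radius $p^{-k}$, so it equals $\mu(A)\mu(B)$. The measures $\mu(A\cap\cdot)$ and $\mu(A)\mu$ therefore agree, and $\mu(A)=\mu(A)^2$. ∎

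**Lemma 2.** A $(1,N)$-differentiable map that permutes $U_{N+1}$ permutes every $U_k$.

*Proof.* Taking $j=N$ in the definition shows that each matrix $D$ is invertible modulo $p$. The map is then injective on each fibre of $U_{j+1}\to U_j$ for $j\ge N$. Use induction on $j$. ∎

**Proof of Theorem A(2) and A(3), assuming A(1).** Suppose $\mathcal F$ is transitive modulo $p^k$, where $k\ge N+\alpha$. By Lemma 2 it generates a permutation group of $U_{k+1}$. This group is finite, so each element is induced by a composition of members of $\mathcal F$.

Put $j=k-\alpha\ge N$ and fix $a\in U$. In the coordinate $x$ of $a+p^jx$, the stabilizer of the ball $a+p^jL$ acts on $(\mathbb Z/p^{\alpha+1})^n$ by affine maps. It is transitive modulo $p^\alpha$, hence transitive. So $\mathcal F$ is transitive modulo $p^{k+1}$. Induction and Lemma 1 prove the criterion.

By minimality of $\alpha$, some group of affine maps of $L$ is transitive modulo $p^{\alpha-1}$ but not modulo $p^\alpha$. For $\alpha=1$, take the trivial group. Conjugating by $x\mapsto p^Nx$ gives an affine family on $p^NL$ that is transitive modulo $p^{N+\alpha-1}$ and is not ergodic. This proves optimality.

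With $N=1$ the same example gives $\kappa\ge\alpha+1$. Integral analytic families are $(\alpha+1,\alpha+1)$-differentiable, so $\kappa\le2\alpha+1$. ∎

**Proof of Corollary D.** Write $x=y+p^rw$ with $w\in U=L\setminus pL$. For the stated $r$, each $f$ becomes
$$w\mapsto D_fw+p^{\alpha+1}R_f(w),$$
where $R_f$ is a power series over $\mathbb Z_p$ whose coefficients tend to zero. Since $R_f$ is 1-Lipschitz, this family is $(\alpha+1,1)$-differentiable. Apply Theorem A(2) with $N=1$. ∎

## 3. Transitive affine actions on finite abelian $p$-groups

For a finite abelian $p$-group $M$, put $\ell(M)=\log_p|M|$ and $\operatorname{rk}M=\dim M/pM$. Rank does not increase on passing to subgroups or quotients.

We write an affine action of a group $G$ on $M$ as $g(x)=A_gx+c(g)$. The linear parts make $M$ a $G$-module, and $c$ is a 1-cocycle. If $M'$ is a submodule, then $G$ acts affinely on $M/M'$. If $G$ is transitive on $M$, then the subgroup $\{g:c(g)\in M'\}$ is transitive on $M'$.

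A finite $p$-group has *depth at most $b$* if it has a subnormal series with at most $b$ factors, all elementary abelian. This property passes to subgroups. Fix
$$d=\lceil2\log_pn\rceil+2,\qquad b=\lceil\log_2n\rceil+1,\qquad\tau=2db.$$

**Lemma 3.** If $G$ has depth at most $b$ and $M$ is a $G$-module of rank at most $n$, then $p^\tau H^1(G,M)=0$.

*Proof.* By inflation–restriction and induction on the depth, it suffices to prove $p^{2d}H^1(E,M)=0$ for elementary abelian $E$. Let $c$ be a cocycle and $I\subset\mathbb Z[E]$ the augmentation ideal. There is an $E$-linear map $\varphi:I\to M$ with $\varphi(g-1)=c(g)$.

For $F\le E$ put $e_F=|F|^{-1}\sum_{f\in F}f\in\mathbb Q[E]$. Suppose $F$ has rank at most $d$. For a hyperplane $H<F$, put $\varepsilon_{F,H}=e_H-e_F$. Then $p^d\varepsilon_{F,H}\in I$.

A character of $F$ takes the value $1$ on $\varepsilon_{F,H}$ if its kernel is $H$, and $0$ otherwise. Hence, for fixed $F$, the $\varepsilon_{F,H}$ are orthogonal idempotents. Also, for hyperplanes $Z<F$ and $Y<Z$,
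$$\varepsilon_{Z,Y}=\sum_{H:\ H\cap Z=Y}\varepsilon_{F,H}.\tag{1}$$

Call $H$ *live in $F$* if $\varphi(p^{2d}\varepsilon_{F,H})\ne0$. At most $n$ hyperplanes are live in $F$. Indeed, the group generated by the elements $x_H=\varphi(p^d\varepsilon_{F,H})$ is generated by at most $n$ of them. Express any other $x_H$ in terms of these and apply $p^d\varepsilon_{F,H}$. Orthogonality shows that this $H$ is not live.

Among the subgroups of rank at most $d-1$, choose $F_0$ with the largest number $w$ of live hyperplanes. Let $g\notin F_0$ and $F=\langle F_0,g\rangle$. We claim that $F_0$ is not live in $F$.

Suppose it is. By (1), each live hyperplane of $F_0$ is the intersection of $F_0$ with a live hyperplane of $F$. So $F$ has at least $w+1$ live hyperplanes, and therefore has rank $d$.

Choose a hyperplane $Z<F$ that is not live and contains no intersection of two distinct live hyperplanes. This is possible because $F$ has more than $p^{d-1}$ hyperplanes, while the number excluded is at most
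$$n+(p-1)\binom n2\le pn^2\le p^{d-1}.$$
As $H$ runs over the live hyperplanes of $F$, the groups $H\cap Z$ are distinct hyperplanes of $Z$. Each is live in $Z$, since its sum (1) has exactly one live term. This contradicts the maximality of $w$ and proves the claim.

Thus $\varphi(p^{2d}(e_{F_0}-e_F))=0$. Applying $g-1$ gives $\varphi(p^{2d}(g-1)e_{F_0})=0$, which also holds trivially for $g\in F_0$. So $v=\varphi(p^{2d}(1-e_{F_0}))$ satisfies $(g-1)v=p^{2d}c(g)$ for all $g\in E$. ∎

**Lemma 4.** If a group $G$ of depth at most $b$ acts transitively and affinely on $Q$, and $\operatorname{rk}Q\le m\le n$, then $\ell(Q)\le2\tau m$.

*Proof.* The subgroup $G'=\{g:c(g)\in p^\tau Q\}$ has index $|Q/p^\tau Q|\le p^{\tau m}$. Put $\bar Q=Q/Q[p^\tau]$, where $Q[p^\tau]$ is the kernel of multiplication by $p^\tau$.

Multiplication by $p^\tau$ induces a module isomorphism $\bar Q\to p^\tau Q$. Under it, $c|_{G'}$ corresponds to a cocycle $c':G'\to\bar Q$. The reduction of $c|_{G'}$ to $\bar Q$ is $p^\tau c'$, which is a coboundary by Lemma 3. So $G'$ fixes a point in the affine action on $\bar Q$.

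Since $G$ is transitive on $\bar Q$, we get $|\bar Q|\le[G:G']\le p^{\tau m}$. Also $|Q[p^\tau]|\le p^{\tau m}$. ∎

We next extend Lemma 4 to allow a normal subgroup with small orbits.

**Lemma 5.** Let a finite group $H$ act transitively and affinely on $M$. Let $P\triangleleft H$ have orbits of size $p^\rho$. Then every $h\in P$ that fixes $0$ satisfies $\ell((A_h-1)M)\le2\rho$.

*Proof.* Put $\lambda(h)=\ell((A_h-1)M)$. This function is invariant under conjugation, and $\lambda(hh')\le\lambda(h)+\lambda(h')$. Call $h\in P$ *bad* if $\lambda(h)>\rho$, and *good* otherwise.

A bad element has at most $|M|p^{-\rho-1}$ fixed points, and the identity is good. So there are fewer than $|P||M|p^{-\rho-1}$ pairs $(h,x)$ with $h$ bad and $h(x)=x$.

The stabilizers $P_x$ are conjugate in $H$, so they contain equally many bad elements. This number is less than $|P|p^{-\rho-1}=|P_0|/p$. More than half of $P_0$ is therefore good, and every element of $P_0$ is a product of two good elements. ∎

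The next lemma is a form of the principle that almost invariant subgroups are close to invariant ones; see Bergman–Lenstra [6] and Polishchuk–Ryan [13]. The proof uses the standard device of taking the largest minimizer of a submodular function.

**Lemma 6.** Let $M$ be a module for a finite group $H$, and let $P\triangleleft H$. Suppose $\ell((A_h-1)M)\le R$ for all $h\in P$. Then there are $H$-submodules $M'\subset M''\subset M$ with
$$(A_h-1)M''\subset M'\quad(h\in P),\qquad\ell(M')+\ell(M/M'')\le2R.$$

*Proof.* For $h\in P$ let $\Gamma_h=\{(A_hx,x):x\in M\}$. For a subgroup $W\le M\oplus M$ put
$$\delta_h(W)=\ell(W)+\ell(M)-2\ell(W\cap\Gamma_h),$$
and let $\delta(W)$ be the average over $h\in P$. Since $(W+W')\cap\Gamma_h\supset(W\cap\Gamma_h)+(W'\cap\Gamma_h)$, we have
$$\delta(W+W')+\delta(W\cap W')\le\delta(W)+\delta(W').$$
So a sum of minimizers of $\delta$ is a minimizer, and there is a unique largest minimizer $W$.

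The maps $(A_g,A_g)$ for $g\in H$ and $(A_h,1)$ for $h\in P$ preserve $\delta$, hence preserve $W$. It follows that $\delta_h(W)$ does not depend on $h$. Since $\delta_h(\Gamma_1)=2\ell((A_h-1)M)$,
$$\delta_1(W)=\delta(W)\le\delta(\Gamma_1)\le2R.$$

Let $M''$ be the first projection of $W$, and let $M'=\{x:(x,0)\in W\}$. Both are $H$-submodules. If $(x,y)\in W$ and $h\in P$, then $(A_hx,y)\in W$, so $(A_h-1)x\in M'$. Finally,
$$\ell(M')\le\ell(W)-\ell(W\cap\Gamma_1),\qquad\ell(M/M'')\le\ell(M)-\ell(W\cap\Gamma_1).$$
The right-hand sides add up to $\delta_1(W)$. ∎

**Proposition 7.** Let a finite $p$-group $H$ act transitively and affinely on $M$, where $p^{8\tau}M=0$ and $\operatorname{rk}M\le m\le n$. Let $P\triangleleft H$ have orbits of size $p^\rho$, and suppose $H/P$ has depth at most $b$. Then
$$\ell(M)\le6\tau m+5\rho.$$

*Proof.* Put $M_1=p^{4\tau}M$ and $\bar M=M/M_1$, so that $\ell(\bar M)\le4\tau m$. Let $H_1=\{g:c(g)\in M_1\}$ and $P_1=P\cap H_1$.

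Lemma 5, applied to $\bar M$, gives $\ell((A_h-1)\bar M)\le2\rho$ for $h\in P_1$. Multiplication by $p^{4\tau}$ induces a surjection of modules $\bar M\to M_1$, so the same bound holds on $M_1$.

Lemma 6 now gives $H_1$-submodules $M'\subset M''\subset M_1$ with $\ell(M')+\ell(M_1/M'')\le4\rho$, such that the linear parts of $P_1$ act trivially on $M''/M'$.

The group $H_2=\{g\in H_1:c(g)\in M''\}$ is transitive on $M''/M'$. Its normal subgroup $P_2=P\cap H_2$ acts there by translations. These translations form an $H_2$-submodule. Its order is the size of a $P_2$-orbit, which is at most $p^\rho$.

Let $Q$ be the quotient of $M''/M'$ by this submodule. The group $H_2/P_2\le H/P$ acts transitively on $Q$, so $\ell(Q)\le2\tau m$ by Lemma 4. Altogether,
$$\ell(M)\le4\tau m+4\rho+\rho+2\tau m.\qquad∎$$

## 4. The upper bound

We prove Theorem A(1). Let $k\ge1$ and $V=(\mathbb Z/p^{k+1})^n$. Suppose an affine group $G$ of $V$ is transitive modulo $p^k$ but not on $V$. We bound $k$.

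A Sylow $p$-subgroup of a group acting transitively on a set of $p$-power size is still transitive. So we may assume that $G$ is a $p$-group.

**Step 1: a congruence subgroup.** Let $K=\{g\in G:A_g\equiv1\bmod p^2\}$. Then $G/K$ is a $p$-subgroup of $\mathrm{GL}_n(\mathbb Z/p^2)$. Its kernel of reduction modulo $p$ is elementary abelian. Its image modulo $p$ is conjugate into $1+\mathfrak n$, where $\mathfrak n$ is the algebra of strictly lower triangular matrices over $\mathbb F_p$. The series $1+\mathfrak n^{2^i}$ has elementary abelian factors, and $\mathfrak n^n=0$. So $G/K$ has depth at most $b$.

Put $G_j=\{g:c(g)\in p^jV\}$ and $K_j=K\cap G_j$. For $0\le j\le k$, the map $h\mapsto p^{-j}c(h)\bmod p$ is a homomorphism $K_j\to\mathbb F_p^n$ with kernel $K_{j+1}$. Let $T_j$ be its image, and put $r_j=n-\dim T_j$.

If $A\equiv1\bmod p^2$, then $1+A+\dots+A^{p-1}\equiv p\bmod p^2$. Hence, for $h\in K_j$ and $j+i\le k$,
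$$c(h^{p^i})\equiv p^ic(h)\pmod{p^{j+i+1}},\qquad A_h^{p^i}\equiv1\pmod{p^i}.\tag{2}$$
Thus $T_j\subset T_{j+1}$. If $T_k$ were all of $\mathbb F_p^n$, then $G$ would be transitive on $V$. Therefore
$$n\ge r_0\ge r_1\ge\dots\ge r_k\ge1.$$

**Step 2: geometric decay.** Put $s=8\tau$. We claim that
$$r_{j+s}\le\tfrac{19}{20}\,r_{j-s}\qquad(s\le j\le k-s).\tag{3}$$
Write $m=r_{j-s}$ and $m'=r_{j+s}$.

The group $G_j$ acts transitively on $W=p^jV/p^{j+s}V\cong(\mathbb Z/p^s)^n$. Let $\Lambda\le W$ be the group of those translations of $W$ that are induced by elements of $K_j$. It is a submodule because $K_j\triangleleft G_j$. Put $M=W/\Lambda$, and let $p^\rho$ be the size of the $K_j$-orbits on $M$.

Applying (2) to $h\in K_{j-s}$ with $i=s$ shows that the image of $\Lambda$ in $W/pW$ contains $T_{j-s}$. Hence $\operatorname{rk}M\le m$ and $\ell(M)\le sm$.

The $K_j$-orbit of $0$ in $W$ is the full preimage of its orbit in $M$, and it has $[K_j:K_{j+s}]$ elements. So
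$$\ell(\Lambda)+\rho=\sum_{i=j}^{j+s-1}(n-r_i)\le s(n-m').$$
Equivalently, $sm'+\rho\le\ell(M)$. In particular, $\rho\le s(m-m')$.

Proposition 7, with $H=G_j$ and $P=K_j$, gives $\ell(M)\le\frac34sm+5\rho$. Therefore
$$sm'\le\tfrac34sm+4\rho\le\tfrac34sm+4s(m-m'),$$
which is (3).

**Step 3: conclusion.** By (3), $r_{2si}\le(19/20)^in$ whenever $2si\le k$. For $i=\lfloor20\ln n\rfloor+1$, the right side is less than $1$. Since $r_k\ge1$, we must have $k<2si$. Hence
$$\alpha\le2si\le32\,db\,(1+20\ln n).$$
This completes the proof of Theorem A. ∎

## 5. The lower bound

Call a map of $\mathbb Z_p^\Omega$ *permutational* if it has the form $x\mapsto\sigma x+v$, where $\sigma$ permutes the coordinates. We construct a quotient map that has homogeneous fibres and shifts levels by one. It is built from a Fermat quotient, as in the construction of Witt vectors.

**Lemma 8.** For each $k\ge1$ there are a set $\Delta$ of size $p^{(k+1)(p-1)}$, a transitive group $B$ of permutational maps of $\mathbb Z_p^\Delta$, a homomorphism $\chi:B\to\mathbb Z/p^k$, and a map $q:\mathbb Z_p^\Delta\to\mathbb Z/p^k$ such that

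1. $q(\beta x)=q(x)+\chi(\beta)$ for all $\beta\in B$ and all $x$;
2. $q(x+p^{i+1}\mathbb Z_p^\Delta)=q(x)+p^i(\mathbb Z/p^k)$ for all $i\ge0$ and all $x$.

*Proof.* Let $J$ be the ideal $(t)$ of $\mathbb Z_p[t]/(t^{p+1})$. For $u=1+x_1t+\dots+x_pt^p$ put
$$q_0(u)=[t^p]\log u-\tfrac1p[t]\log u,$$
where $[t^i]$ denotes a coefficient. This is a homomorphism $1+J\to\mathbb Q_p$. Expanding the logarithm gives
$$p\,q_0(u)=(-1)^{p-1}x_1^p-x_1+pR(x_1,\dots,x_p),$$
with $R$ a polynomial over $\mathbb Z_p$. By Fermat's little theorem, $q_0$ takes values in $\mathbb Z_p$. The $x_1$-derivative of the right side is $-1$ modulo $p$, so Hensel's lemma gives
$$q_0(u+p^{i+1}J)=q_0(u)+p^i\mathbb Z_p\qquad(i\ge0).\tag{4}$$
In particular, $q_0$ induces a homomorphism $1+\bar J\to\mathbb Z/p^k$, where $\bar J=J/p^{k+1}J$.

Let $\Delta\subset\bar J$ be the set of elements whose $t$-coefficient is $1$. It has the stated size and spans $\bar J$. Let $\pi:\mathbb Z_p^\Delta\to\bar J$ be the resulting linear surjection, and put $u(x)=1+\pi(x)$.

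Multiplication by $u\in1+\bar J$ permutes $\Delta$. It therefore defines a coordinate permutation $\sigma_u$ with $\pi(\sigma_ux)=u\pi(x)$. For $v\in\mathbb Z_p^\Delta$ put
$$\beta_v(x)=\sigma_{u(v)}x+v.$$
Then $u(\beta_vx)=u(v)u(x)$, and consequently $\beta_v\beta_w=\beta_{\beta_v(w)}$. So the bijections $\beta_v$ form a group $B$. It is transitive because $\beta_v(0)=v$.

Set $q(x)=q_0(u(x))$ and $\chi(\beta_v)=q(v)$. Property 1 holds because $q_0$ is a homomorphism. Property 2 follows from (4) and the surjectivity of $\pi$. ∎

**Proof of Theorem B.** Put $n_k=p^{(p-1)k(k+3)/2}$. By induction on $k$, we construct a group of permutational maps of $\mathbb Z_p^{n_k}$ that is transitive modulo $p^k$ but not modulo $p^{k+1}$. For $k=0$, take the trivial group on $\mathbb Z_p$.

Let $G$, acting on $\mathbb Z_p^\Omega$, be the group for $k-1$. Let $\bar G$ be its image on $Y=(\mathbb Z/p^k)^\Omega$. Take the data of Lemma 8, and put
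$$L'=(\mathbb Z_p^\Delta)^\Omega,\qquad\Phi:L'\to Y,\qquad\Phi((x_\omega))=(q(x_\omega)).$$
The rank of $L'$ is $n_{k-1}|\Delta|=n_k$. Let $G'$ be the group of all maps
$$(x_\omega)\mapsto(\beta_\omega x_{\sigma^{-1}\omega}),\qquad\beta_\omega\in B,\quad\sigma\in\mathrm{Sym}(\Omega),$$
for which the map $(y_\omega)\mapsto(y_{\sigma^{-1}\omega}+\chi(\beta_\omega))$ belongs to $\bar G$. These maps are permutational, and $\Phi$ is equivariant.

Property 2 shows that $q$ is onto. As $B$ is transitive, $\chi$ is onto and $\ker\chi$ is transitive on each fibre of $q$. So $G'\to\bar G$ is onto, and its kernel is transitive on each fibre of $\Phi$. The $G'$-orbits are therefore exactly the preimages of the $\bar G$-orbits.

By property 2, $\Phi$ maps $x+p^{i+1}L'$ onto $\Phi(x)+p^iY$. Hence, for $0\le i\le k$, the group $G'$ is transitive modulo $p^{i+1}$ if and only if $G$ is transitive modulo $p^i$. Taking $i=k-1$ and $i=k$ completes the induction.

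To obtain a finite family, choose representatives with integer translation vectors for the elements of the group modulo $p^{k+1}$. For $n>n_k$, let these act trivially on the extra coordinates, and add the unit translations in those coordinates. The family is not ergodic by Lemma 1. It is $(\alpha+1,0)$-differentiable, so Theorem A(2) forces $\alpha>k$. ∎

## 6. Large primes and commuting families

For $e=1$, the next computation is closely related to Bachiller's results on regular affine groups of small rank [4].

**Lemma 9.** Let $e\in\{1,2\}$ and $en<p-1$. Let $G$ be a group of permutations of $(\mathbb Z/p^2)^n$, each of the form $x\mapsto c+Ax+pR(x)$ with $R$ polynomial of degree at most $e$. If $G$ is transitive modulo $p$, then it is transitive.

*Proof.* Pass to a Sylow $p$-subgroup. After a linear change of coordinates, every $A$ is lower unitriangular modulo $p$. Let $v_1,\dots,v_n$ be the standard basis, and let $V_i$ be the span of $v_i,\dots,v_n$, with $V_{n+1}=0$.

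Fix $i$ and choose $g\in G$ with $g(0)\equiv v_i\bmod p$. Absorbing multiples of $p$ into $R$, write $g(x)=v_i+Ax+pR(x)$, where $A=1+\nu$ and $\nu$ is strictly lower triangular. Then
$$g^p(0)=\sum_{t=0}^{p-1}A^tv_i+p\sum_{t=0}^{p-1}A^{p-1-t}R(g^t(0)).\tag{5}$$
The first sum equals $\sum_{a=1}^n\binom pa\nu^{a-1}v_i$, which lies in $p(v_i+V_{i+1})$ because $n<p$.

Modulo $p$, the vector $g^t(0)\equiv\sum_{a\ge1}\binom ta\nu^{a-1}v_i$ is a polynomial in $t$ of degree at most $n-i+1$. Row $l$ of $A^{p-1-t}$ is a polynomial in $t$ of degree at most $l-1$. So for $l\le i$, coordinate $l$ of the summand in the second sum has degree at most
$$e(n-i+1)+i-1\le en<p-1.$$
Such a polynomial sums to zero over $\mathbb F_p$. Hence $h_i=g^p$ satisfies $h_i(0)\in p(v_i+V_{i+1})$.

Identify $p(\mathbb Z/p^2)^n$ with $\mathbb F_p^n$. There $h_i$ acts as a unitriangular affine map. It preserves $V_i$ and adds $1$ to coordinate $i$ on $V_i$. Suitable powers of $h_1,\dots,h_n$, applied in turn, take any vector to $0$. So $G$ is transitive. ∎

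**Proof of Theorem C.**

*Sufficiency in parts 1 and 2.* If $p>n+1$, Lemma 9 with $e=1$ gives $\alpha=1$.

Let $p>2n+1$, and let an integral analytic family be transitive modulo $p^k$ with $k\ge2$. By Lemma 2 its members permute $U_{k+1}$. In the coordinate $x$ of $a+p^{k-1}x$, the stabilizer of the ball $a+p^{k-1}L$ acts on $(\mathbb Z/p^2)^n$ as in Lemma 9 with $e=2$. So the family is transitive modulo $p^{k+1}$. By induction, $\kappa\le2$. Equality follows from Theorem A(3).

*Sufficiency in part 3.* Put $j=2$ for odd $p$, and $j=3$ for $p=2$. Assume the family is transitive modulo $p^{j+1}$. By Lemma 2 its members permute every $U_k$. Translate so that $0\in U$. For a composition $g$ of members of the family, write $g(z)=c_g+A_gz+\cdots$ on $pL$.

Suppose $c_g\in p^2L$. Then $g$ fixes a point of $U_2$ and commutes with a transitive group, so it is trivial on $U_2$. Hence $A_g\equiv1\bmod p$.

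Suppose next that $p=2$ and $c_g\in8L$. For any $h$ with $c_h\in4L$, the equation $gh(0)=hg(0)$ gives
$$(A_g-1)c_h\equiv(A_h-1)c_g\equiv0\pmod{16}.$$
The vectors $c_h/4$ span $L$, so $A_g\equiv1\bmod4$.

Now let $p$ be arbitrary and $c_g\in p^iL$ with $i\ge j$. The congruences just proved give $1+A_g+\dots+A_g^{p-1}\equiv p\bmod p^2$. Also $g(z)\equiv c_g+A_gz\bmod p^{i+2}$ on $p^iL$. Therefore
$$c_{g^p}\equiv pc_g\pmod{p^{i+2}}.$$
By induction, the vectors $c_g$ cover $p^iL/p^{i+1}L$ for every $i\ge j$. The family is thus transitive at all levels.

*Examples for necessity and optimality.* As in Section 5, an example extends to higher dimensions by adding translations in new coordinates. This preserves commutativity.

Let $\zeta$ be a primitive $p$-th root of unity, $O=\mathbb Z_p[\zeta]$, and $\varpi=\zeta-1$. The group $\Gamma=1+\varpi O$ is a finitely generated $\mathbb Z_p$-module of rank $p-1$ with nontrivial torsion. So it needs at least $p$ topological generators.

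By multiplication, $\Gamma$ acts affinely and simply transitively on $1+\varpi O\cong\mathbb Z_p^{p-1}$. Modulo $p$ it acts through a group of order $p^{p-1}$. Hence some $p-1$ elements form a family that is transitive modulo $p$. They generate a proper closed subgroup, so this family is not transitive at all levels. By Theorem A(2), $\alpha\ge2$ for $n\ge p-1$. This finishes part 1.

For odd $p$, the quotient $\Gamma'=\Gamma/(1+p\mathbb Z_p)$ has rank $p-2$ and nontrivial torsion. It acts simply transitively on the set of elements
$$1+x_1\varpi+\dots+x_{p-2}\varpi^{p-2},\qquad x_i\in\mathbb Z_p,$$
by multiplying and then dividing by the constant coefficient in the basis $1,\varpi,\dots,\varpi^{p-2}$. Elements of $\varpi O$ have constant coefficient in $p\mathbb Z_p$. So in the coordinate $z=px$, each map has the form
$$z\mapsto\frac{pc+Az}{1+pa+\lambda(z)},$$
with $a,c,A$ and the linear form $\lambda$ integral. These maps commute and are integral analytic on $p\mathbb Z_p^{p-2}$.

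Modulo $p^2$ they act through a group of order $p^{p-2}$. Hence some $p-2$ of them are transitive modulo $p^2$. They cannot generate $\Gamma'$ topologically, so they are not ergodic. Thus level $2$ fails for commuting families when $p$ is odd and $n\ge p-2$.

For $p=2$, the maps $x\mapsto-x$ and $x\mapsto5/x$ of $1+2\mathbb Z_2$ commute and are integral analytic. They are transitive modulo $8$, but generate a group of order $4$. So level $3$ fails for every $n\ge1$. This finishes parts 2 and 3. ∎

**Remark.** The proofs of the upper bounds for integral analytic families use coordinates only inside residue classes. They therefore apply equally to families of endomorphisms of a smooth $\mathbb Z_p$-scheme $X$ of finite type and relative dimension $n$, acting on $X(\mathbb Z_p)$. For example, when $n=2$ and $p\ge7$, a group of automorphisms that is transitive on $X(\mathbb Z/p^2)$ has all orbits dense in $X(\mathbb Z_p)$. For the Markoff surface, this lifting question arises in the work of Bourgain, Gamburd and Sarnak [5], and level $1$ suffices there for $p>3$; see [8].
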